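\documentclass[10pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\hsc}{\dot H^{s_c}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Radial mass-subcritical NLS]{The radial mass-subcritical NLS without concentration compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

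\begin{abstract}
Killip, Masaki, Murphy, and Visan proved that radial solutions of the defocusing mass-subcritical NLS in dimensions $d\geq3$ scatter if their critical Sobolev norm stays bounded. We give a short proof, based on the mass and Morawetz identities for low-frequency truncations of the solution. It covers all powers $\frac4{d+1}<p<\frac4d$, gives an explicit space-time bound, and shows that global existence requires no a priori bound.
\end{abstract}

\maketitle

\section{Introduction}

We study radial solutions $u:\R_t\times\R^d_x\to\C$, $d\geq 3$, of the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=|u|^pu,\qquad u(0)\in\hsc(\R^d),\qquad s_c:=\tfrac d2-\tfrac2p.
\end{equation}
The norm of the data is unchanged by the symmetry
\begin{equation}\label{scaling}
u(t,x)\mapsto u^K(t,x):=K^{-\frac2p}u(K^{-2}t,K^{-1}x),\qquad K>0.
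\end{equation}
We take $p<\frac4d$. Then $s_c<0$, and the mass of a solution may be infinite. Although NLS is ill-posed for general data of negative regularity \cite{CCT}, radial data admit a local theory when $p>\frac4{d+1}$; see \cite{Hidano, GuoWang}. We prove the following.

\begin{theorem}\label{T:main}
Let $d\geq3$ and $\frac4{d+1}<p<\frac4d$. Let $u$ be a radial solution of \eqref{nls} with maximal lifespan $I_{\max}$, and assume that
\[
E:=\sup_{t\in I_{\max}}\|u(t)\|_{\hsc}<\infty.
\]
Then $I_{\max}=\R$, and there are $u_\pm\in\hsc$ with $\|u(t)-e^{it\Delta}u_\pm\|_{\hsc}\to0$ as $t\to\pm\infty$. Moreover,
\begin{equation}\label{bound}
\|u\|_{S(\R)}\leq\exp\{C(1+E)^C\}
\end{equation}
for a constant $C$ independent of $u$.
\end{theorem}

\begin{remark}
Solutions and the scattering norm $S$ are defined in Section~\ref{S:LWP}. For $p_0(d)<p<\frac4d$, and with an unspecified function of $E$ in \eqref{bound}, this is the main theorem of Killip, Masaki, Murphy, and Visan \cite[Theorem~1.1]{KMMV}. Their exponent $p_0(d)$ equals $\frac4{d+1}$ for $d\geq9$ and is larger for $3\leq d\leq8$. We do not address their results on the focusing equation.
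\end{remark}

Conditional scattering theorems of this kind were proved at positive regularity in \cite{KenMer, KV, Murphy}, among other works, and for the mass-subcritical equation in weighted spaces in \cite{KMMVw}. Like these works, \cite{KMMV} argues by concentration compactness. A profile decomposition produces a minimal counterexample, which is reduced to one of three scenarios. These are excluded by proving additional regularity, using bilinear estimates in one case and a decomposition into incoming and outgoing waves in the other two.

Our proof needs none of these steps. It quotes two linear results, Hidano's weighted Strichartz estimate and the Christ--Kiselev lemma, and uses them only for the local theory and to see that certain norms are finite on compact time intervals.

To describe the argument, let $M_K$ be the mass of $u$ at frequencies below $K$, and let $\D_K(I)$ be the square of a local smoothing norm of the same frequencies on a time interval $I$. Both are normalized to be scale invariant. The mass and Morawetz identities give
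\begin{equation}\label{intro}
\sup_I M_K+\D_K(I)\lesssim_E \inf_I M_K+\Bigl(\sum_{N\geq K}(\tfrac KN)^\delta\,\D_N(I)\Bigr)^{1+\kappa}
\end{equation}
for some $\delta,\kappa>0$. The error terms are easy to estimate for two reasons. Radial symmetry makes $|u_{\leq K}|^p$ a short-range potential, and local smoothing makes $u_{>K}$ locally square integrable in space-time because $s_c>-\frac12$.

By \eqref{intro}, smallness of $\D_K(I)$ passes from high frequencies to low ones, except at scales where $M_K$ stays large throughout $I$. At such a scale we restore smallness by cutting $I$ into a bounded number of pieces. Since $s_c<0$, we have $\sum_KM_K\sim\|u(t)\|_{\hsc}^2$, so each point of $I$ is involved in a bounded number of cuts. This proves Theorem~\ref{T:main}.

At very high frequencies $M_K$ is small at the initial time, whatever the data. For this reason the same estimate yields a result with no a priori hypothesis.

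\begin{theorem}\label{T:global}
Let $d\geq3$ and $\frac4{d+1}<p<\frac4d$. For every radial $u_0\in\hsc$, the solution of \eqref{nls} with $u(0)=u_0$ is global.
\end{theorem}

Beceanu, Deng, Soffer, and Wu \cite{BDSW} proved this for compactly supported radial data when $d\geq4$ and $p$ is close to $\frac4d$; their result also covers the focusing sign. Shen and Wu \cite{ShenWu} treated the three-dimensional quadratic equation in the critical weighted space. We are not aware of an earlier proof of Theorem~\ref{T:global}.

The closest antecedent of our method is the work of Tao, Visan, and Zhang \cite{TVZ} on the radial mass-critical equation. From it we take the idea of applying the Lin--Strauss identity \cite{LS} to $u_{\leq K}$ with a weight that controls a local smoothing norm, of estimating the errors by radial Sobolev embedding, and of inducting on $K$. There this is done for almost periodic solutions; here the truncated mass supplies the smallness. Almost conservation of truncated quantities is the principle of the $I$-method \cite{CKSTT}, and the sum in \eqref{intro} is a frequency envelope in the sense of \cite{TaoWM}. Counting the scales present at a single time goes back to Bourgain \cite{Bourgain} and Tao \cite{Tao}. For recent direct arguments with Morawetz-type identities in other settings, see \cite{Wang} on the cubic equation in $L^2(\R^2)$ and \cite{IMT} on one-dimensional cubic equations below $L^2$.

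Section~\ref{S:notation} fixes notation and reviews the local theory. Section~\ref{S:quantities} introduces $M_K$ and $\D_K$ and proves the Morawetz inequality. We establish \eqref{intro} in Section~\ref{S:recurrence} and deduce both theorems in Section~\ref{S:proofs}.

\section{Notation and basic lemmas}\label{S:notation}

We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Unless indicated by a subscript, constants depend only on $d$, $p$, and the parameters $q,\lambda,\delta$ fixed below. The letters $K$ and $N$ range over $2^\Z$. We put $\jp x=(1+|x|^2)^{1/2}$, $(f,g)=\int f\bar g\,dx$, $F(z)=|z|^pz$, and $\sigma=-s_c=\frac2p-\frac d2$. Our assumptions on $d$ and $p$ imply
\begin{equation}\label{basic}
0<\sigma<\tfrac12\qtq{and}p(d-1)>2.
\end{equation}
Note also that $p<1$ if $d\geq4$, while $1<p<\frac43$ if $d=3$.

\subsection{Harmonic analysis tools}
The Fourier transform is normalized to be unitary. Fix a smooth radial $\varphi:\R^d\to[0,1]$ with $\varphi=1$ for $|\xi|\leq1$ and $\varphi=0$ for $|\xi|\geq2$. Let $P_{\leq K}$ be the multiplier with symbol $\varphi(\xi/K)$, and set
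\[
f_{\leq K}=P_{\leq K}f,\qquad f_{>K}=P_{>K}f=f-f_{\leq K},\qquad f_K=f_{\leq K}-f_{\leq K/2}=P_{>K/2}f_{\leq K}.
\]

The first lemma is a form of Strauss's inequality \cite{Strauss}.

\begin{lemma}[Radial Bernstein]\label{L:RB}
If $f\in L^2$ is radial and $\hat f$ is supported in $\{|\xi|\leq2K\}$, then
\[
|f(x)|\lesssim K^{\frac d2}\jp{Kx}^{-\frac{d-1}2}\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Rescale to $K=1$. Then $\|f\|_{L^\infty}+\|\nabla f\|_{L^2}\lesssim\|f\|_{L^2}$. Integrating $\partial_r|f|^2$ from $|x|$ to infinity gives $|x|^{d-1}|f(x)|^2\lesssim\|f\|_{L^2}\|\nabla f\|_{L^2}$.
\end{proof}

\begin{lemma}[Weighted Bernstein]\label{L:WB}
For $b\in\R$ and $K\in\{\frac12,1\}$,
\[
\|\jp x^bf_{\leq K}\|_{L^2}\lesssim_b\|\jp x^bf\|_{L^2}\qtq{and}\|\jp x^bf_{>K}\|_{L^2}\lesssim_b\|\jp x^b\nabla f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Translation by $y$ has norm $O(\jp y^{|b|})$ on $L^2(\jp x^{2b}dx)$. The kernel $k$ of $P_{\leq K}$ is a Schwartz function with integral one. Apply Minkowski's inequality to $f_{\leq K}=\int k(y)f(\cdot-y)\,dy$ and to $f_{>K}=\int\!\int_0^1k(y)\,y\cdot\nabla f(\cdot-sy)\,ds\,dy$.
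\end{proof}

\subsection{Linear estimates}
These are the two results that we quote.

\begin{proposition}[Radial Strichartz estimate, {\cite[Theorem~2.1]{Hidano}}]\label{P:Hidano}
Let $2<m<\infty$, $-\frac dm<\alpha<\frac{d-1}2-\frac dm$, and $s=\frac d2-\frac{d+2}m-\alpha$. For radial $f$,
\[
\bigl\||x|^\alpha e^{it\Delta}f\bigr\|_{L^m_{t,x}(\R\times\R^d)}\lesssim_{m,\alpha}\|f\|_{\dot H^s}.
\]
\end{proposition}

In terms of $s$, the condition on $\alpha$ reads $\frac12-\frac2m<s<\frac d2-\frac2m$.

\begin{lemma}[Christ--Kiselev, \cite{CK}]\label{L:CK}
Let $Y,Z$ be Banach spaces and $1\leq m_1<m_2<\infty$. If $G\mapsto\int k(t,s)G(s)\,ds$ maps $L^{m_1}(\R;Y)$ to $L^{m_2}(\R;Z)$ with norm $A$, then $G\mapsto\int_{s<t}k(t,s)G(s)\,ds$ does so with norm at most $C(m_1,m_2)A$.
\end{lemma}

\subsection{Function spaces and local well-posedness}\label{S:LWP}
Fix $q$ with
\begin{equation}\label{q}
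\max\bigl\{\tfrac1{p+1},\tfrac12+\sigma\bigr\}<\tfrac2q<\min\bigl\{1,\tfrac1{p+1}(\tfrac32+\sigma)\bigr\}.
\end{equation}
This is possible by \eqref{basic}, since $(p+1)(\frac12+\sigma)<\frac32+\sigma$ is equivalent to $p(d-1)>2$. Put
\[
r=\tfrac q{p+1}\in(1,2)\qtq{and}\gamma=\tfrac{2q}p-(d+2)>-d,
\]
and let $S(I)$ and $N(I)$ be the spaces $L^q$ and $L^r$ on $I\times\R^d$ with the measure $|x|^\gamma\,dx\,dt$. Thus $\|F(u)\|_{N(I)}=\|u\|_{S(I)}^{p+1}$.

By \eqref{q}, Proposition~\ref{P:Hidano} applies with $(m,\alpha,s)=(q,\frac\gamma q,-\sigma)$ and with $(m,\alpha,s)=(r',-\frac\gamma r,\sigma)$. Dualizing the second estimate, we obtain for radial $f$ and $G$ that
\begin{equation}\label{str}
\|e^{it\Delta}f\|_{S(\R)}\lesssim\|f\|_{\hsc}\qtq{and}\Bigl\|\int_Ie^{-is\Delta}G(s)\,ds\Bigr\|_{\hsc}\lesssim\|G\|_{N(I)}.
\end{equation}

\begin{definition}[Solution]
A radial function $u\in C(I;\hsc)$ is a \emph{solution} of \eqref{nls} on the interval $I$ if $u\in S(J)$ for all compact $J\subset I$ and
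\[
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\,ds\qtq{for all}t,t_0\in I.
\]
Its lifespan $I$ is \emph{maximal} if $u$ has no extension to a solution on a larger interval.
\end{definition}

This is the definition used in \cite{KMMV}, where $q$ is chosen from a range that overlaps \eqref{q}. The choice does not matter. Every exponent allowed there is less than $2(p+1)$ and obeys the second estimate in \eqref{str}, so by Lemma~\ref{L:CK} a solution for that exponent is also a solution for ours.

\begin{proposition}[Local theory]\label{P:LWP}
Each radial $u_0\in\hsc$ is the initial value of a unique solution with maximal lifespan $I_{\max}$. If $\|u\|_{S([0,\sup I_{\max}))}<\infty$, then $\sup I_{\max}=\infty$ and $e^{-it\Delta}u(t)$ converges in $\hsc$ as $t\to\infty$. The same holds for negative times.
\end{proposition}

\begin{proof}
By \eqref{str} and Lemma~\ref{L:CK}, the Duhamel integral maps $N(I)$ to $S(I)\cap C(I;\hsc)$. Also,
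\[
\|F(u)-F(w)\|_{N(I)}\lesssim\bigl(\|u\|_{S(I)}^p+\|w\|_{S(I)}^p\bigr)\|u-w\|_{S(I)}.
\]
Existence and uniqueness follow by contraction in $S(I)$ on short intervals. If the $S$ norm is finite up to $T=\sup I_{\max}$, then \eqref{str} shows that $e^{-it\Delta}u(t)$ converges as $t\uparrow T$. If $T$ were finite, local existence at time $T$ would extend $u$.
\end{proof}

The bounds on $\alpha=-\frac\gamma r$ in Proposition~\ref{P:Hidano} say exactly that $|x|^{\alpha}\jp x^{-(d-1)/2}\in L^{r'}$. So by Lemma~\ref{L:RB}, H\"older's inequality, and duality, $P_{\leq K}$ maps radial functions in $L^r(|x|^\gamma dx)$ boundedly to $L^2$. For a solution $u$ and a compact interval $I$ in its lifespan we therefore have
\begin{equation}\label{regular}
\jp x^{-\frac{d-1}2}F(u)\in L^1(I\times\R^d)\qtq{and}u_{\leq K}\in W^{1,1}(I;L^2).
\end{equation}
This justifies the differentiations in time below.

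\section{Truncated mass and local smoothing}\label{S:quantities}

By \eqref{basic} and \eqref{q}, we may fix $\lambda$ with
\begin{equation}\label{lambda}
1<\lambda<\min\bigl\{\tfrac{p(d-1)}2,\ 3-q(\tfrac12+\sigma)\bigr\}.
\end{equation}
Since $q>2$, we have $\lambda<2-2\sigma$. Fix $\delta>0$ smaller than $2-2\sigma-\lambda$ and, when $d=3$, also smaller than $2-\frac2p$. Write $\|f\|_\pm=\|\jp x^{\pm\lambda/2}f\|_{L^2}$.

For radial $f\in\hsc$ define
\begin{align*}
M_K(f)&=K^{-2\sigma}\int\varphi(\xi/K)|\hat f(\xi)|^2\,d\xi,\\
D_K(f)&=K^{-2\sigma}\int\jp{Kx}^{-\lambda}\bigl(|\nabla f_{\leq K}|^2+K^2\jp{Kx}^{-2}|f_{\leq K}|^2\bigr)\,dx,\\
X_K(f)&=\sum_{N\geq K}(\tfrac KN)^\delta D_N(f).
\end{align*}
For a given solution $u$, we put
\[
\D_K(I)=\int_ID_K(u(t))\,dt\qtq{and}\X_K(I)=\int_IX_K(u(t))\,dt.
\]
Under \eqref{scaling} we have $M_N(u^K(K^2t))=M_{KN}(u(t))$ and $D_N(u^K(K^2t))=K^{-2}D_{KN}(u(t))$. This allows us to reduce estimates at scale $K$ to $K=1$.

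\subsection{Fixed-time estimates}

\begin{lemma}\label{L:basic}
For radial $f\in\hsc$,
\begin{gather}
\sum_KM_K\sim\|f\|_{\hsc}^2,\qquad M_K\leq(\tfrac NK)^{2\sigma}M_N\quad\text{for }K\leq N,\label{Msum}\\
D_K\lesssim D_{2K},\qquad D_K\lesssim K^2M_K,\label{Dmono}\\
|f_{\leq K}(x)|+|f_K(x)|\lesssim K^{\frac2p}\jp{Kx}^{-\frac{d-1}2}M_K^{1/2},\label{pointwise}\\
\int\jp{Kx}^{-\lambda}|f_K|^2\,dx\lesssim K^{2\sigma-2}D_K.\label{piece}
\end{gather}
\end{lemma}

\begin{proof}
As $\sigma>0$, we have $\sum_KK^{-2\sigma}\varphi(\xi/K)\sim|\xi|^{-2\sigma}$. Also $\varphi(\xi/K)$ is nondecreasing in $K\in2^\Z$. This gives \eqref{Msum}. Since $\|f_{\leq K}\|_{L^2}^2\leq K^{2\sigma}M_K$, we get the second bound in \eqref{Dmono} from Plancherel's theorem and \eqref{pointwise} from Lemma~\ref{L:RB}. For the remaining two bounds, take $K=1$ and apply Lemma~\ref{L:WB} to $f_{\leq1}=P_{\leq1}f_{\leq2}$ and to $f_1=P_{>1/2}f_{\leq1}$.
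\end{proof}

\begin{lemma}[High frequencies]\label{L:high}
Let $f\in\hsc$ be radial and $h=f_{>1}$. Then $\|h\|_-^2\lesssim X_1$. If $d=3$, $\Lambda\geq1$, and $M_N\leq\Lambda$ for all $N\geq1$, then also
\[
\int\jp x^{-1}|h|^{p+1}\,dx\lesssim\Lambda X_1.
\]
\end{lemma}

\begin{proof}
For $N\geq1$ we have $\jp x^{-1}\leq N\jp{Nx}^{-1}$ and $D_N\leq N^\delta X_1$. So \eqref{piece} gives
\[
\|f_N\|_-^2\lesssim N^{\lambda+2\sigma-2+\delta}X_1.
\]
When $d=3$ we have $\lambda<p$ and $2\sigma=\frac4p-3$. Using \eqref{pointwise} for $|f_N|^{p-1}$ and then \eqref{piece}, we get
\[
\int\jp x^{-1}|f_N|^{p+1}\,dx\lesssim\Lambda N^{3-\frac2p}\int\jp{Nx}^{-p}|f_N|^2\,dx\lesssim\Lambda N^{\frac2p-2+\delta}X_1.
\]
Both final powers of $N$ are negative by the choice of $\delta$. Sum over $N\geq2$ with the triangle inequality.
\end{proof}

\begin{lemma}[Control of the scattering norm]\label{L:S}
For radial $f\in\hsc$,
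\[
\int|x|^\gamma|f|^q\,dx\lesssim\sum_KM_K^{\frac q2-1}D_K.
\]
\end{lemma}

\begin{proof}
Let $w(x)=|x|^\eps+|x|^{-\eps}$ with $\eps>0$ small. Since $\sum_Kw(Kx)^{-1/(q-1)}\lesssim1$, H\"older's inequality gives $|f|^q\lesssim\sum_Kw(Kx)|f_K|^q$. By scaling it suffices to prove
\[
\int|x|^\gamma w(x)|f_1|^q\,dx\lesssim M_1^{\frac q2-1}D_1.
\]
We bound $|f_1|^{q-2}$ by \eqref{pointwise}. On $|x|\geq1$ this leaves the integral of $|f_1|^2$ against $|x|$ to the power
\[
\gamma+\eps-\tfrac{(q-2)(d-1)}2=q(\tfrac12+\sigma)-3+\eps\leq-\lambda,
\]
and \eqref{piece} applies. On $|x|\leq1$ the weight $|x|^{\gamma-\eps}$ is integrable, and $|f_1(x)|^2\lesssim\|f_1\|_-^2\lesssim D_1$ by Cauchy--Schwarz in the convolution $f_1=P_{\leq2}f_1$.
\end{proof}

\subsection{The Morawetz inequality}
We use the weight and multiplier
\[
a(x)=\int_1^\infty\bigl(\sqrt{R^2+|x|^2}-R\bigr)R^{-\lambda}\,dR\qtq{and}\Gamma=2\nabla a\cdot\nabla+\Delta a.
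\]
For $\omega=\sqrt{R^2+|x|^2}$, direct computation gives $|\nabla\omega|\leq1$, $R^2\omega^{-3}\leq\nabla^2\omega\leq\omega^{-1}$ as matrices, and
\[
-\Delta^2\omega=(d-1)(d-3)\omega^{-3}+6(d-3)R^2\omega^{-5}+15R^4\omega^{-7}\geq15R^4\omega^{-7}.
\]
We integrate in $R$, keeping only $\jp x\leq R\leq2\jp x$ for the lower bounds. As $\lambda>1$, this yields
\begin{equation}\label{weight}
|\nabla a|\lesssim1,\qquad0\leq\Delta a\lesssim\jp x^{-1},\qquad\nabla^2a\gtrsim\jp x^{-\lambda},\qquad-\Delta^2a\gtrsim\jp x^{-\lambda-2}.
\end{equation}

\begin{lemma}[Morawetz inequality]\label{L:Mor}
Let $I$ be compact, and let $v\in W^{1,1}(I;L^2)$ have Fourier support in $\{|\xi|\leq2\}$. If $(i\partial_t+\Delta)v=\mu F(v)+e$ with $\mu\in\{0,1\}$, then
\[
\int_I\!\int\jp x^{-\lambda}\bigl(|\nabla v|^2+\jp x^{-2}|v|^2\bigr)\,dx\,dt\lesssim\sup_I\|v\|_{L^2}^2+\int_I|(e,\Gamma v)|\,dt.
\]
\end{lemma}

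\begin{proof}
Let $A(t)=\Im\int\bar v\,\nabla a\cdot\nabla v\,dx$, so that $|A|\lesssim\|v\|_{L^2}^2$. Since $\Gamma$ is skew-adjoint, $A=\frac12\Im(\Gamma v,v)$ and $A'=\Im(\Gamma v,\partial_tv)$. Inserting the equation and integrating by parts,
\[
A'=\int\Bigl(2\Re\,\nabla\bar v\cdot(\nabla^2a)\nabla v-\tfrac12\Delta^2a\,|v|^2+\tfrac{\mu p}{p+2}\Delta a\,|v|^{p+2}\Bigr)dx+\Re(e,\Gamma v).
\]
Integrate in time and use \eqref{weight}.
\end{proof}

\begin{corollary}[Finiteness]\label{C:finite}
If $I$ is a compact interval in the lifespan of a solution $u$, then $\sum_K\X_K(I)\sim\sum_K\D_K(I)<\infty$.
\end{corollary}

\begin{proof}
The two sums are comparable because $\delta>0$. Lemma~\ref{L:Mor} with $\mu=0$ and $e=0$ gives, after scaling, $\int_\R D_K(e^{it\Delta}f)\,dt\lesssim M_K(f)$. By \eqref{Msum}, $e^{it\Delta}$ therefore maps radial functions in $\hsc$ to $L^2(\R;Z)$, where $Z$ is the Hilbert space with $\|f\|_Z^2=\sum_KD_K(f)$. Since $r<2$, the second estimate in \eqref{str} and Lemma~\ref{L:CK} give
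\[
\|u\|_{L^2(I;Z)}\lesssim\|u(\min I)\|_{\hsc}+\|F(u)\|_{N(I)}<\infty.\qedhere
\]
\end{proof}

\section{The recurrence relation}\label{S:recurrence}

In this section $u$ is a solution, $I$ is a compact interval in its lifespan, and $\theta=\min\{p,1\}$. We abbreviate $M_K(u(t))$ to $M_K$. The precise form of \eqref{intro} is as follows.

\begin{proposition}[Main estimate]\label{P:key}
Suppose that $\Lambda\geq1$ and
\begin{equation}\label{hyp}
M_N(u(t))\leq\Lambda\qtq{for all}N\geq K\text{ and }t\in I.
\end{equation}
Then
\[
\sup_IM_K+\D_K(I)\lesssim\inf_IM_K+\bigl[\Lambda\X_K(I)\bigr]^{\frac2{2-\theta}}.
\]
\end{proposition}

\begin{proof}
Rescale to $K=1$, and put $v=u_{\leq1}$ and $h=u_{>1}$. Write $M$ and $X$ for $M_1(u(t))$ and $X_1(u(t))$. By Corollary~\ref{C:finite}, $X$ is finite for almost every $t$. At such times we will bound the errors in both identities by
\[
\mathcal E:=\Lambda M^{\theta/2}X.
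\]
Note that $M^{p/2}X\leq\mathcal E$, and that $\|\nabla v\|_-^2+\|h\|_-^2\lesssim X$ by Lemma~\ref{L:high}.

\emph{Step 1: three bounds.} Let $\psi$ be a radial function with Fourier support in $\{|\xi|\leq2\}$ and $\|\psi\|_{L^2}^2\lesssim M$; for example, $\psi=v$. By Lemma~\ref{L:RB} and \eqref{lambda},
\begin{equation}\label{short}
|\psi|^p\lesssim M^{p/2}\jp x^{-\lambda}.
\end{equation}
Next,
\begin{equation}\label{large}
\int_{|\psi|\leq2|h|}|\psi||h|^{p+1}\,dx\lesssim\mathcal E.
\end{equation}
Indeed, if $d\geq4$ then $p<1$, so the integrand is $\lesssim|\psi|^p|h|^2$ and \eqref{short} applies. If $d=3$, the integrand is $\lesssim M^{1/2}\jp x^{-1}|h|^{p+1}$ by Lemma~\ref{L:RB}, and Lemma~\ref{L:high} applies. Finally, Lemma~\ref{L:WB}, the chain rule, and \eqref{short} give
\begin{equation}\label{smooth}
\|P_{>1/2}F(v)\|_++\|P_{>1}F(v)\|_+\lesssim\bigl\||v|^p\nabla v\bigr\|_+\lesssim M^{p/2}\|\nabla v\|_-\lesssim M^{p/2}X^{1/2}.
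\end{equation}

\emph{Step 2: the mass identity.} Differentiating $M=(P_{\leq1}u_{\leq2},u_{\leq2})$ gives $M'=2\Im\int\bar vF(u)\,dx$. Since $u=v+h$,
\[
\Im\bigl[\bar vF(u)\bigr]=|u|^p\Im(\bar vh)=\Im\bigl[\overline{F(v)}h\bigr]+\bigl(|u|^p-|v|^p\bigr)\Im(\bar vh).
\]
We have $\|F(v)\|_+<\infty$ by \eqref{short}, and $P_{\leq1/2}h=0$. Hence \eqref{smooth} gives
\[
|(h,F(v))|=|(h,P_{>1/2}F(v))|\lesssim M^{p/2}X.
\]
Where $|v|>2|h|$, the remaining term is $O(|v|^p|h|^2)$ by the mean value theorem. Elsewhere it is $O(|v||h|^{p+1})$. By \eqref{short} and \eqref{large} with $\psi=v$, we conclude that
\begin{equation}\label{mass-error}
|M'|\lesssim\mathcal E.
\end{equation}

\emph{Step 3: the Morawetz error.} The function $v$ solves $(i\partial_t+\Delta)v=F(v)+e$ with
\[
e=P_{\leq1}\bigl[F(u)-F(v)\bigr]-P_{>1}F(v).
\]
By \eqref{weight}, $\|\Gamma v\|_{L^2}^2\lesssim M$ and $\|\Gamma v\|_-^2\lesssim X$. Thus $\psi:=P_{\leq1}\Gamma v$ is as in Step~1, and $\|\psi\|_-^2\lesssim X$ by Lemma~\ref{L:WB}. Using \eqref{smooth} for the second term in $e$,
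\[
|(e,\Gamma v)|\lesssim\int\bigl(|v|^p|h|+|h|^{p+1}\bigr)|\psi|\,dx+M^{p/2}X.
\]
Where $|\psi|>2|h|$ we have $|h|^{p+1}\leq|\psi|^p|h|$, and elsewhere we use \eqref{large}. Together with \eqref{short}, this gives
\begin{equation}\label{mor-error}
|(e,\Gamma v)|\lesssim\int\bigl(|v|^p+|\psi|^p\bigr)|h||\psi|\,dx+\mathcal E\lesssim M^{p/2}\|h\|_-\|\psi\|_-+\mathcal E\lesssim\mathcal E.
\end{equation}

\emph{Step 4: conclusion.} Integrate \eqref{mass-error} from a time at which $M$ is minimal, and insert \eqref{mor-error} in Lemma~\ref{L:Mor}. We obtain
\[
\sup_IM+\D_1(I)\lesssim\inf_IM+\bigl(\sup_IM\bigr)^{\theta/2}\Lambda\X_1(I).
\]
As $\sup_IM$ is finite, Young's inequality lets us absorb it into the left-hand side.
\end{proof}

\begin{corollary}[Recurrence relation]\label{C:rec}
There are constants $\rho,c\in(0,1)$ and $C_0\geq1$, and an integer $L\geq2$, with the following properties. First,
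\begin{equation}\label{crude}
\X_K(I)\leq L\,\X_{2K}(I)\qtq{for all}K.
\end{equation}
Second, if \eqref{hyp} holds and $\X_{2K}(I)\leq\eta:=c\Lambda^{-2/\theta}$, then
\begin{equation}\label{rec}
\X_K(I)+\sup_IM_K\leq\rho\,\X_{2K}(I)+C_0\inf_IM_K.
\end{equation}
\end{corollary}

\begin{proof}
By definition, $\X_K=\D_K+2^{-\delta}\X_{2K}$. So \eqref{crude} follows from \eqref{Dmono}. Proposition~\ref{P:key} and \eqref{crude} then bound the left-hand side of \eqref{rec} by
\[
2^{-\delta}\X_{2K}+C_0\inf_IM_K+C_0(\Lambda L\X_{2K})^{\frac2{2-\theta}}.
\]
If $\X_{2K}\leq\eta$, the last term is at most $C_0(L^2c^\theta)^{\frac1{2-\theta}}\X_{2K}$. Take $\rho=2^{-\delta/2}$ and $c$ small.
\end{proof}

\section{Scattering and global existence}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:LWP}, it suffices to prove the bound \eqref{bound} for $\|u\|_{S(I)}$, where $I\subset I_{\max}$ is an arbitrary compact interval. By \eqref{Msum}, there is $\Lambda\geq1$ with $\Lambda\lesssim1+E^2$ and
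\begin{equation}\label{total}
\sum_KM_K(u(t))\leq\Lambda\qtq{for all}t\in I.
\end{equation}
In particular, \eqref{hyp} holds for every $K$. Let $\eta=c\Lambda^{-2/\theta}$.

Call a compact interval $J\subset I$ \emph{quiet} if $\X_K(J)\leq\eta$ for all $K$. On a quiet interval \eqref{rec} holds at every scale. We may sum it over $K$ and absorb, thanks to Corollary~\ref{C:finite}, to get
\begin{equation}\label{quiet}
\sum_K\D_K(J)\leq\sum_K\X_K(J)\leq\frac{C_0\Lambda}{1-\rho}.
\end{equation}
It remains to divide $I$ into a bounded number of quiet intervals.

Call $K$ \emph{heavy} for $J$ if $C_0\inf_JM_K>(1-\rho)\eta$. A scale that is heavy for $J$ is heavy for each subinterval of $J$. Applying \eqref{total} at one time in $J$ shows that $J$ has at most
\[
n:=\Bigl\lfloor\frac{C_0\Lambda}{(1-\rho)\eta}\Bigr\rfloor\lesssim\Lambda^{1+2/\theta}
\]
heavy scales.

Suppose that $J$ is not quiet. By Corollary~\ref{C:finite}, there is a largest $K=K(J)$ with $\X_K(J)>\eta$. Then $\X_{2K}(J)\leq\eta$, so \eqref{rec} shows that $K$ is heavy for $J$, and \eqref{crude} gives $\X_K(J)\leq L\eta$. Since $\X_K(J)$ is the integral over $J$ of a nonnegative function, we can cut $J$ into $L$ intervals $J'$ with $\X_K(J')\leq\eta$. For $N>K$ we also have $\X_N(J')\leq\X_N(J)\leq\eta$. So each piece is either quiet or satisfies $K(J')<K(J)$.

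Starting with $I$, cut every interval that is not quiet in this way, and repeat. If $J_1\supset\dots\supset J_k$ belong to successive generations and none is quiet, then $K(J_1)>\dots>K(J_k)$ are all heavy for $J_k$. Hence $k\leq n$. The process therefore stops after at most $n$ rounds, having divided $I$ into at most $L^n$ quiet intervals. Lemma~\ref{L:S}, \eqref{total}, and \eqref{quiet} now give
\[
\|u\|_{S(I)}^q\lesssim\Lambda^{\frac q2-1}\sum_K\D_K(I)\lesssim\Lambda^{\frac q2}L^n,
\]
which proves \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:global}]
We apply Corollary~\ref{C:rec} with $\Lambda=2$; note that $\eta\leq1$. By \eqref{Msum}, we can choose $K_0$, depending only on $u_0$, so that
\begin{equation}\label{data}
C_0\sum_{K\geq K_0}M_K(u_0)\leq(1-\rho)\eta.
\end{equation}
Let $I\ni0$ be a compact interval in the maximal lifespan. We claim that
\begin{equation}\label{claim}
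\X_K(I)+\sup_IM_K\leq\eta\qtq{for all}K\geq K_0.
\end{equation}
This holds for all large $K$, by Corollary~\ref{C:finite} and the compactness of $\{u(t):t\in I\}$ in $\hsc$. Suppose that $K\geq K_0$ and that it holds at all scales $N\geq2K$. Then $M_K\leq2M_{2K}\leq2$ on $I$ by \eqref{Msum}, so \eqref{hyp} is satisfied. Now \eqref{rec} and \eqref{data} give \eqref{claim} at scale $K$. The claim follows by downward induction.

Summing \eqref{rec} over $K\geq K_0$ and using \eqref{data}, we find that $\sum_{K\geq K_0}\D_K(I)\leq1$. For $K<K_0$, the bounds \eqref{Msum}, \eqref{Dmono}, and \eqref{claim} give
\[
M_K^{\frac q2-1}D_K\lesssim K^2M_K^{\frac q2}\leq K^2(\tfrac{K_0}K)^{q\sigma}
\]
on $I$. This is summable over $K<K_0$, because $q\sigma<2$ by \eqref{q}. Lemma~\ref{L:S} therefore yields $\|u\|_{S(I)}^q\lesssim1+K_0^2|I|$. By Proposition~\ref{P:LWP}, $u$ is global.
\end{proof}

\end{document}
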